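\documentclass[10pt]{amsart}
\usepackage[a4paper,marginratio=1:1]{geometry}
\usepackage{amssymb,bm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Xb}{\overline{X}}
\newcommand{\gb}{\overline{g}}
\newcommand{\nb}{\overline{\nabla}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Scal}{Scal}

\numberwithin{equation}{section}

\title[Dirichlet problem for Weyl structures]{Dirichlet problem and $Q$-curvature of Weyl structures on conformally compact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the Dirichlet problem for Weyl structures of Hirachi, L\"ubbe, and Matsumoto for every smooth conformally compact metric and every boundary dimension $n$. For $n\ge3$, the bounded solutions correspond, modulo relative cohomology, to the $L^\infty$ Weyl structures on the boundary, and $C^s$ regularity is preserved for $0\le s<n-2$ but never for $s=n-2$. For $n\le2$, we find necessary and sufficient conditions for solvability. We also extend the $Q$-curvature tractor to this setting, and we determine exactly when the obstruction to smoothness is local.
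\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be the interior of a compact connected manifold $\Xb$ of dimension $n+1\ge2$ with nonempty boundary $M$, and let $r$ be a smooth defining function of $M$. We consider a metric $g$ on $X$ that is \emph{smooth conformally compact}, meaning that $r^2g$ extends to a smooth metric on $\Xb$. It determines conformal classes $\overline{\mathcal C}$ on $\Xb$ and $\mathcal C$ on $M$, and the positive function $\kappa=\abs{dr}_{r^2g}$ on $M$. None of these depends on $r$. When $\kappa=1$, the metric is \emph{asymptotically hyperbolic} (AH).

Hirachi, L\"ubbe, and Matsumoto~\cite{HLM} posed a Dirichlet problem for Weyl structures on AH manifolds. For Poincar\'e metrics and even $n\ge4$, they showed that the smoothness of its solutions is obstructed by a tractor that generalizes Branson's $Q$-curvature. In this article, we treat all $n$ and all $g$, and we find the optimal relation between the regularity of the data and that of the solution.

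Recall that the \emph{Weyl structures} on $(M,\mathcal C)$ are the torsion-free connections that preserve $\mathcal C$. Given $h\in\mathcal C$, they are written as $\nabla=\nabla^h+\beta$, where $\nabla^h$ is the Levi-Civita connection and the 1-form $\beta$ is defined by $\nabla h=-2\beta\otimes h$. In this notation $\nabla^{e^{2\Upsilon}h}=\nabla^h+d\Upsilon$. We call $\nabla$ \emph{closed}, or of class $L^\infty$ or $C^s$, if $\beta$ is so; for nonintegral $s$, $C^s$ is the H\"older class. The same terms apply to a Weyl structure $\nb=\nabla^{r^2g}+a$ on $(\Xb,\overline{\mathcal C})$, where $a$ is measured as a section of $T^*\Xb$. If $r^2g|_{TM}=h$, then $\nb$ induces $\nabla^h+a|_{TM}$ on $M$.

Write $\nb=\nabla^g+b$ on $X$. We study the Maxwell equation for $b$ together with a gauge condition:
\begin{equation}\label{eq:system}
 d_g^*db=0,\qquad \omega^{-1}d_g^*(\omega b)=f.
\end{equation}
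Here $\omega>0$ and $f$ are given smooth functions on $\Xb$. The Feynman gauge used in~\cite{HLM} has $\omega=1$; the reason for allowing a weight will appear in Theorem~\ref{thm:nonlocal}. Solutions are always understood to be smooth in $X$. We shall see that a bounded solution $\nb$ can exist only if
\begin{equation}\label{eq:compat}
 f|_M=n\kappa^2,
\end{equation}
and we assume this in all our theorems. In~\cite{HLM} the gauge condition is printed with $f=0$, which \eqref{eq:compat} excludes. It should be read with $f=n$, the value of $\Delta_g\log\rho$ for the function $\rho$ of Fefferman--Graham~\cite{FG} on which the proof there rests. With this correction, the existence theorem of~\cite{HLM} gives a $C^{n-3}$ extension of each smooth $\nabla$ when $g$ is AH and $n\ge3$. The cases $n=1,2$ were left open.

Let $\cH$ be the space of smooth 1-forms $\gamma$ on $\Xb$ with $d\gamma=0$, $d_g^*(\omega\gamma)=0$, and $\gamma|_{TM}=0$. It is isomorphic to $H^1(\Xb,M;\mathbb R)$ (Lemma~\ref{lem:kernel}). For $\omega=1$ and $n\ge3$, it is the space of $L^2$-harmonic 1-forms by Mazzeo's theorem~\cite{Ma88}.

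\begin{thm}\label{thm:dirichlet}
Let $n\ge3$, and let $g$ be any smooth conformally compact metric.
\begin{enumerate}
\item Every bounded solution of \eqref{eq:system} has nontangential limits almost everywhere on $M$, and so induces an $L^\infty$ Weyl structure on $(M,\mathcal C)$. Conversely, every $L^\infty$ Weyl structure $\nabla$ is induced by a bounded solution $\nb$, which is unique modulo $\cH$.
\item For $0\le s<n-2$, the extension $\nb$ is of class $C^s$ on $\Xb$ if and only if $\nabla$ is of class $C^s$.
\item There is a $\nabla$ of class $C^{n-2}$ whose extension is not of class $C^{n-2}$.
\end{enumerate}
\end{thm}

In particular, the $C^{n-3}$ conclusion of~\cite{HLM} needs only $C^{n-3}$ data, and uniqueness holds among all bounded solutions. In the two remaining dimensions the answer is different.

\begin{thm}\label{thm:low}
Let $n=1$ or $2$. Then every bounded solution of \eqref{eq:system} is closed. Let $\nabla=\nabla^h+\beta$ be of class $C^s$, where $0\le s<1$ if $n=2$ and $0<s<1$ if $n=1$. Then $\nabla$ is induced by a continuous solution if and only if the following hold:
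\begin{enumerate}
\item $d\beta=0$, and $[\beta]$ lies in the image of $H^1(\Xb;\mathbb R)\to H^1(M;\mathbb R)$;
\item in the case $n=1$, $f-\omega^{-1}d_g^*(\omega\,d\log r)=O(r^2)$.
\end{enumerate}
The solution is then of class $C^s$ and unique modulo $\cH$. If $n=1$ and $\nabla$ is smooth, the solution is smooth.
\end{thm}

For $n=1$ the value $s=0$ has to be excluded, since on the hyperbolic disc the normal component of the solution is given by the conjugate function of $\beta$. For $n=2$, condition (1) cannot be detected by power series: the Maxwell equation has formal solutions for all boundary data~\cite{GLWZ}.

We turn to the obstruction to smoothness. Let $\mathcal S[w]$ be the standard tractor bundle of $(M,\mathcal C)$ tensored with the densities of weight $w$, in the conventions of~\cite{BEG}. A metric $h\in\mathcal C$ represents its sections by triples consisting of a function, a 1-form, and a function.

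\begin{thm}\label{thm:tractor}
Let $n\ge2$, and if $n\ge3$, suppose that $\omega/\kappa^2$ is locally constant on $M$. Let $\nb$ be a continuous solution of \eqref{eq:system} that induces a smooth $\nabla$. Then there is a section
\[
 \bm Q_\nabla\overset{h}{=}(0,\,-\Lambda,\,\Gamma)
\]
of $\mathcal S[1-n]$, determined at each point by finite jets of $r^2g$, $\omega$, $f$, and $\nabla$, with the following properties for every open set $U\subset M$.
\begin{enumerate}
\item If $\Lambda\not\equiv0$ on $U$, then $\nb$ is not $C^{n-2}$ up to $U$.
\item If $\Lambda\equiv0$ and $\Gamma\not\equiv0$ on $U$, then $\nb$ is $C^s$ up to $U$ for all $s<n-1$, but not $C^{n-1}$.
\item If $\bm Q_\nabla\equiv0$ on $U$, then $\nb$ is smooth up to $U$.
\end{enumerate}
\end{thm}

Neither the Einstein equation nor the parity of $n$ plays a role here. The hypothesis holds for every AH metric in the Feynman gauge, and it holds for every $g$ if $\omega$ is chosen to extend $\kappa^2$. For a Poincar\'e metric with $n\ge4$ even, $\omega=1$, and $f=n$, the components are $\Lambda=L_1\beta$ and $\Gamma=Q_01+G_1\beta$ in the notation of~\cite{HLM}, where $L_1$, $G_1$, and $Q_0$ are the Branson--Gover operators~\cite{BG}. Thus we recover the $Q$-curvature tractor, up to normalization and the sign given to $\Lambda$. For odd $n$ the tractor need not vanish, so the smoothness asserted in \cite[Theorem~0.1$'$]{HLM} requires an additional assumption on $g$ (Remark~\ref{rem:odd}).

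It is natural to hope that the hypothesis on $\omega/\kappa^2$ can be dropped. This is never the case.

\begin{thm}\label{thm:nonlocal}
Let $n\ge3$, and suppose that $\omega/\kappa^2$ is not locally constant on $M$. Then there are an open set $U\subset M$ and a smooth 1-form $\beta'$ on $M$, vanishing on $U$, such that for every smooth $\nabla$ the extensions of $\nabla$ and $\nabla+\beta'$ are not both $C^{n-1}$ up to $U$.
\end{thm}

For instance, if $f=\omega^{-1}d_g^*(\omega\,d\log r)$, then $\nabla^{r^2g}$ is a smooth solution, and its smoothness along $U$ is destroyed by a change of the data away from $U$. In the Feynman gauge and for $n\ge3$, therefore, the obstruction is local precisely when $\kappa$ is locally constant.

Apart from~\cite{HLM}, the closest earlier work is that of Aubry--Guillarmou~\cite{AG}, who solved the Dirichlet problem for harmonic forms of degree less than $n/2$ with smooth data on Poincar\'e--Einstein manifolds, following Mazzeo~\cite{Ma88} and Graham--Zworski~\cite{GZ}. For even $n$ and AH metrics, \cite[Lemma~2.1]{HLM} characterizes smoothness by two logarithmic coefficients, and on Poincar\'e--Einstein manifolds obstructions for forms were expressed as tractors by Gover--Latini--Waldron~\cite{GLW}. The formal theory of the Yang--Mills equation for general conformally compact metrics is due to Gover--Latini--Waldron--Zhang~\cite{GLWZ}; our $\Lambda$ corresponds to their obstruction current, and the divergence constraint in Section~\ref{sec:obstruction} to their Gauss law. Usula~\cite{Us} proved a perturbative existence theorem for that equation. Poisson transforms of rough forms on the hyperbolic space itself were studied in~\cite{Ga,BBK}, and the model kernel that we use is Witten's~\cite{Wi}. Our analytic input is Lee's Fredholm theorem~\cite{Lee}. We also borrow from~\cite{Lee} the idea of building approximate solutions without loss of derivatives.

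Section~\ref{sec:prelim} contains the linear analysis. We prove Theorem~\ref{thm:dirichlet}~(1), (2) and Theorem~\ref{thm:low} in Section~\ref{sec:existence}, and Theorem~\ref{thm:tractor} in Section~\ref{sec:obstruction}. The two negative results, Theorem~\ref{thm:dirichlet}~(3) and Theorem~\ref{thm:nonlocal}, are deduced in Section~\ref{sec:model} from one computation on the half-space.

\section{Preliminaries: Laplacians on functions and 1-forms}\label{sec:prelim}

Fix $h\in\mathcal C$ and a smooth $\gb\in\overline{\mathcal C}$ that restricts to $h$. Let $x$ be a defining function that agrees near $M$ with the $\gb$-distance to $M$, so that $\gb=dx^2+h_x$ on a collar. We write $y$ for local coordinates on $M$, and put $D=x\partial_x$ and $v=dV_{h_x}/dV_h$. The metric $g_0=x^{-2}\gb$ is AH, and $g=e^{2\sigma}g_0$ with $\sigma\in C^\infty(\Xb)$ and $e^{-\sigma}|_M=\kappa$. From now on $r=e^{-\sigma}x$, and $d^*$ denotes the codifferential of $g_0$.

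If $\nb=\nabla^{\gb}+a$, then $b=d\log r+a$. By the conformal change law of the codifferential, \eqref{eq:system} becomes
\begin{equation}\label{eq:reduced}
 d^*(p\,da)=0,\qquad d^*(qa)=\phi,
\end{equation}
where
\[
 p=e^{(n-3)\sigma},\qquad q=\omega e^{(n-1)\sigma},\qquad
 \phi=qe^{2\sigma}\bigl(f-\omega^{-1}d_g^*(\omega\,d\log r)\bigr).
\]
Note that $q/p=\omega/\kappa^2$ on $M$. On the collar we decompose $a=a^\top+a^\nu dx$, and then
\begin{equation}\label{eq:div}
 d^*(qa)=x^2d_{h_x}^*(qa^\top)-x^{n+1}v^{-1}\partial_x(x^{1-n}vq\,a^\nu).
\end{equation}
Applying this to $d\log r$, we see that $\phi\in C^\infty(\Xb)$ and that \eqref{eq:compat} is equivalent to $\phi|_M=0$.

We shall use the following operators on functions and on 1-forms:
\[
 Su=q^{-1}d^*(q\,du),\qquad
 Ta=p^{-1}d^*(p\,da)+\frac qp\,d\Bigl(\frac p{q^2}\,d^*(qa)\Bigr).
\]
By a \emph{0-operator} we mean a differential operator that is locally a polynomial in $D$ and the $x\partial_{y^i}$ with coefficients smooth up to $M$. Forms are always expressed in the frame $dx,dy^i$. Since $\abs{dp}_{g_0}$ and $\abs{dq}_{g_0}$ are $O(x)$, the operators $S$ and $T$ differ from the Hodge Laplacians of $g_0$ by $x$ times first-order 0-operators. They are therefore 0-operators, and
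\begin{equation}\label{eq:indicial}
 S=-D(D-n)+xR,\qquad
 T=-\begin{pmatrix}D(D-n+2)&0\\0&(D+1)(D-n+1)\end{pmatrix}+xR.
\end{equation}
The matrix acts on $(a^\top,a^\nu)$, and in each case $R$ is an operator of order at most two in $D$ and the $\partial_{y^i}$ with smooth coefficients. The letter $P$ will stand for either operator. We put $m=n$ if $P=S$, and $m=n-2$ if $P=T$.

Let $\cB^\tau$ be the Fr\'echet space of smooth functions, or 1-forms, on $X$ whose components satisfy $\abs{\partial^Ju}\le C_Jx^{\tau-\abs J}$ near $M$ for all multi-indices $J$ in $(x,y)$. By the Schauder estimates on balls of fixed $g_0$-radius, if the components of $u$ are $O(x^\tau)$ and $Pu\in\cB^\tau$, then $u\in\cB^\tau$. The operator $T$ is symmetric with respect to
\[
 (a,a')=\int_Xp\,\langle a,a'\rangle_{g_0}dV_{g_0}.
\]
For $a\in\cB^\tau$ and $a'\in\cB^{\tau'}$ with $\tau+\tau'>n-2$, this integral converges and integration by parts produces no boundary terms.

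\begin{prop}[{Lee~\cite[Theorem~C and Proposition~F]{Lee}}]\label{prop:lee}
Let $0\le k<n/2$, $j\ge0$, and $0<\alpha<1$, and put $C^{j,\alpha}_\delta=x^\delta C^{j,\alpha}(X,g_0)$. If $k<\delta<n-k$, the Hodge Laplacian of $g_0$ on $k$-forms is a Fredholm operator $C^{j+2,\alpha}_\delta\to C^{j,\alpha}_\delta$ of index zero.
\end{prop}

For $k$-forms with $k=0,1$ we have $\cB^\tau=\bigcap_jC^{j,\alpha}_{\tau+k}$. The difference between $P$ and the Hodge Laplacian gains one derivative and one power of $x$, so it is compact. Hence $P$ is Fredholm of index zero on these H\"older spaces for $0<\tau<m$. By the maximum principle, $S$ is an isomorphism of $\cB^\tau$ for $0<\tau<n$.

We repeatedly use an elementary fact about a function $w(x)$ with values in a Banach space. If $(D-\lambda)w=O(x^\mu)$ as $x\to0$, then
\begin{equation}\label{eq:ode}
 w=O(x^\mu)\quad\text{if }\mu<\lambda,\qquad
 w=x^\lambda w_0+O(x^\mu)\quad\text{if }\mu>\lambda.
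\end{equation}
The constants are controlled by the bound on $(D-\lambda)w$ and by the value of $w$ at one point.

We call $u$ \emph{polyhomogeneous} if it has an expansion $u\sim\sum_{j\ge0}x^ju_j(\log x)$ that can be differentiated termwise, each $u_j$ being a polynomial with coefficients smooth on $M$. The next lemma is of a standard type (cf.~\cite{Ma91}).

\begin{lem}\label{lem:phg}
Let $0<\tau<m$ and $u\in\cB^\tau$. If $Pu$ is smooth on $\Xb$ and vanishes at the points of $M$, then $u$ is polyhomogeneous, with no logarithm below the order $x^m$. If $Pu$ vanishes near $M$, then $u\in x^nC^\infty(\Xb)$ when $P=S$, and $u-x^{n-2}\xi\in\cB^{n-3/2}$ near $M$ for some $\xi\in\Omega^1(M)$ when $P=T$.
\end{lem}

\begin{proof}
We may assume $\tau\le1/2$. Let $V$ be a vector field on $\Xb$ tangent to $M$, with flow $\Psi_t$, and put $u_t=(\Psi_t^*u-u)/t$. The operators $P_t=\Psi_t^*P\Psi_{-t}^*$ form a smooth family of 0-operators, and
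\[
 Pu_t=t^{-1}(\Psi_t^*Pu-Pu)+t^{-1}(P-P_t)\Psi_t^*u.
\]
This is bounded in $\cB^\tau$, because $\mathcal L_VPu\in\cB^\tau$. By the Fredholm property, each H\"older norm of $u_t$ is controlled by a H\"older norm of $Pu_t$ and the supremum of $u_t$ over a fixed compact subset of $X$. Hence $\mathcal L_Vu\in\cB^\tau$. Commutators of 0-operators with $\mathcal L_V$ are again 0-operators, so by induction all iterated derivatives of $u$ along such fields belong to $\cB^\tau$.

Now regard \eqref{eq:indicial} as an ordinary differential equation with values in $C^l(M)$, for arbitrary $l$, with $xRu$ moved to the right-hand side. We integrate the terms $x^j(\log x)^i$ explicitly and the remainder by \eqref{eq:ode}. Each repetition improves the remainder by one power of $x$, and this gives the expansion. The other assertions follow by comparing coefficients, since the positive roots in \eqref{eq:indicial} are $n$ for $S$, and $n-2$ (tangential) and $n-1$ (normal) for $T$.
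\end{proof}

\begin{lem}\label{lem:kernel}
(1) Let $n\ge1$. Any 1-form $\gamma$, continuous on $\Xb$ and smooth on $X$, with $d\gamma=0$, $d^*(q\gamma)=0$, and $\gamma|_{TM}=0$ belongs to $\cH$. Moreover, $\cH\subset x^{n-1}\Omega^1(\Xb)$ and $\cH\cong H^1(\Xb,M;\mathbb R)$.

(2) Let $0<\tau<n-2$. The kernel of $T\colon\cB^\tau\to\cB^\tau$ is $\cH$, and its image consists of the forms orthogonal to $\cH$. On the image, $T$ has a continuous linear right inverse.
\end{lem}

\begin{proof}
(1) Let $\gamma_0$ be a closed 1-form with compact support in $X$. The solution $u\in\cB^{1/2}$ of $Su=-q^{-1}d^*(q\gamma_0)$ lies in $x^nC^\infty(\Xb)$ by Lemma~\ref{lem:phg}, so $\gamma_0+du\in\cH$. By the maximum principle, this form is zero if and only if $\gamma_0$ is the differential of a compactly supported function. We obtain an injection of $H^1_c(X)\cong H^1(\Xb,M)$ into $\cH$. Any $\gamma$ as in the statement is the differential of $\int_0^x\gamma^\nu dx$ near $M$. Hence $\gamma=\gamma_0+du'$, with $\gamma_0$ as above and $u'$ continuous and zero on $M$. The maximum principle gives $u'=u$.

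(2) If $\gamma\in\cB^\tau$ and $T\gamma=0$, then $\gamma\in\cB^{n-2}$ by Lemma~\ref{lem:phg}. Therefore
\[
 0=(T\gamma,\gamma)=\int_X\bigl(p\abs{d\gamma}_{g_0}^2+pq^{-2}\abs{d^*(q\gamma)}^2\bigr)dV_{g_0},
\]
and $\gamma\in\cH$ by (1). Conversely, $T\cH=0$. Since $\cH\subset\cB^{n-1}$, integration by parts shows that
\begin{equation}\label{eq:orth}
 (Ta,\gamma)=0\qquad\text{for all $a\in\cB^0$ and $\gamma\in\cH$}.
\end{equation}
As the index is zero, there is no further condition on the image in any of the H\"older spaces. The solution orthogonal to $\cH$ gives the right inverse.
\end{proof}

\section{Proof of existence and regularity theorems}\label{sec:existence}

We first solve $Ta=0$ with bounded data. This corresponds to the weight $\tau=0$, which lies just outside the Fredholm range, so we start from an explicit kernel.

\begin{prop}\label{prop:poisson}
Let $n\ge3$. There is a continuous linear map $\cP\colon L^\infty(M,T^*M)\to\cB^0$ such that $T\cP\beta=0$, $\cP\beta$ is orthogonal to $\cH$, and $\cP\beta$ tends to $\beta$ nontangentially almost everywhere. If $\beta$ is continuous, then $\cP\beta$ is continuous on $\Xb$. Every bounded solution of $Ta=0$ belongs to $\cP\beta+\cH$ for exactly one $\beta$.
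\end{prop}

\begin{proof}
By a partition of unity, it suffices to construct $\cP\beta$ for $\beta$ supported in a compact subset of a coordinate ball. For a point $y'$ of the ball, put $z=y-y'$ and $\varrho^2=x^2+\abs z^2$. Here norms and duals are taken with respect to the constant metric $h(y')$. For a covector $\xi$, we define
\begin{equation}\label{eq:kernel}
 K_{y'}\xi=c_n\Bigl(\frac x{\varrho^2}\Bigr)^{n-2}d\Bigl(\frac{\xi(z)}{\varrho^2}\Bigr)
 =c_n\frac{x^{n-2}}{\varrho^{2n-2}}\Bigl(\xi-\frac{2\xi(z)}{\varrho^2}(z^\flat+x\,dx)\Bigr),
\end{equation}
where
\[
 c_n^{-1}=\int_{\mathbb R^n}(1+\abs z^2)^{1-n}\Bigl(1-\frac{2\abs z^2}{n(1+\abs z^2)}\Bigr)dz .
\]
This integral is finite and positive because $n\ge3$. Let $\Delta_{y'}$ be the Hodge Laplacian of the hyperbolic metric $x^{-2}(dx^2+h(y'))$. It annihilates $x^{n-2}\xi$. The form $K_{y'}\xi$ is the pullback of $c_nx^{n-2}\xi$ by the isometry $(x,z)\mapsto(x,z)/\varrho^2$, so $\Delta_{y'}K_{y'}\xi=0$. Moreover, $T-\Delta_{y'}$ is a 0-operator whose coefficients vanish at $(0,y')$ and hence are $O(\varrho)$. Using $x\le\varrho$, we obtain
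\begin{equation}\label{eq:kernelbounds}
 \abs{\partial^JK_{y'}}\le C_Jx^{n-2-\abs J}\varrho^{2-2n},\qquad
 \abs{\partial^JTK_{y'}}\le C_Jx^{n-2-\abs J}\varrho^{3-2n}\le C_Jx^{1/2-\abs J}\varrho^{1/2-n}.
\end{equation}
Take a cutoff $\zeta$ on $\Xb$, supported in the chart and equal to $1$ near the support of $\beta$, and set
\[
 E\beta=\zeta\int K_{y'}\beta(y')\,dV_h(y').
\]
By \eqref{eq:kernelbounds}, $E\beta\in\cB^0$ and $TE\beta\in\cB^{1/2}$, with seminorms bounded by multiples of $\norm\beta_\infty$. (The terms containing derivatives of $\zeta$ lie in $\cB^{n-2}$.)

The kernel is homogeneous of degree $-n$ in $(x,z)$ and is dominated by $Cx^{-n}(1+\abs z/x)^{2-2n}$, where $2n-2>n$. Its integral in $z$ is $\xi$, by the choice of $c_n$ and because its normal component is odd. It is thus an approximate identity. Consequently, $E\beta\to\beta$ uniformly if $\beta$ is continuous, and nontangentially at the Lebesgue points in general. By \eqref{eq:orth} and Lemma~\ref{lem:kernel}, we can add to $E\beta$ an element of $\cB^{1/2}$ so as to obtain a solution $\cP\beta$ orthogonal to $\cH$. We record that
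\begin{equation}\label{eq:remainder}
 \beta\longmapsto\cP\beta-E\beta\quad\text{is continuous from $L^\infty$ to $\cB^{1/2}$}.
\end{equation}

Now let $a$ be any bounded solution of $Ta=0$, so that $a\in\cB^0$. As a function of $x$ with values in the Sobolev space $H^{-2}(M)$, the term $xRa$ in \eqref{eq:indicial} is $O(x)$. By \eqref{eq:ode} and boundedness, $Da$ and $a^\nu$ are $O(x^{1/2})$ in $H^{-2}(M)$. Hence $a^\top$ has a weak-$*$ limit $\beta\in L^\infty$. After subtracting $\cP\beta$, we may assume that $a$, $Da$, and $x\partial_{y^i}a$ all tend to zero weakly-$*$. We must show that $a\in\cH$.

Let $\eta$ be a smooth 1-form with compact support in $X$ and orthogonal to $\cH$, and solve $T\psi=\eta$ with $\psi\in\cB^{1/2}$. Green's formula on $\{x\ge\eps\}$ gives, for small $\eps$,
\[
 (a,\eta)=\eps^{2-n}\int_{\{x=\eps\}}B(a,\psi)\,dV_h,
\]
where $B$ is a bilinear expression, with coefficients smooth up to $M$, in the two forms and their derivatives by $D$ and $x\partial_{y^i}$. By Lemma~\ref{lem:phg}, the factors coming from $\psi$ converge uniformly after multiplication by $\eps^{2-n}$. Those coming from $a$ are bounded and tend to zero weakly-$*$. Hence $(a,\eta)=0$ for all such $\eta$. As $\cH$ is finite-dimensional, $a\in\cH$.
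\end{proof}

When $P=S$, the same symbol $\cP\beta$ will denote the continuous solution of $Su=0$ whose boundary value is the function $\beta$. It is unique by the maximum principle, and its existence is part of the next statement.

\begin{prop}\label{prop:holder}
For $P=S$ or $T$ and $0<s<m$, the map $\cP$ is bounded from $C^s(M)$ to $C^s(\Xb)$.
\end{prop}

\begin{proof}
Write $s=k+\alpha$ with $0<\alpha\le1$. We first prove boundedness on $C^{k,\alpha}$, and we may assume that $\beta$ is supported in a coordinate ball. Since $P$ is a 0-operator and none of $1,\dots,k$ is a root in \eqref{eq:indicial}, we can recursively find differential operators $P_j$ on $M$ of order at most $j$, with $P_0\beta=\beta$, such that for smooth $\beta$
\begin{equation}\label{eq:formal}
 P\sum_{j=0}^kx^jP_j\beta=\sum_{j>k}x^jR_j\beta .
\end{equation}
The right-hand side is a finite sum, in which $R_j$ is an operator in $y$ of order at most $j$ with coefficients smooth up to $M$.

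Choose $\chi\in C_c^\infty(\mathbb R^n)$ with integral $1$ and with vanishing moments of orders $1,\dots,k$. Let $\tilde\beta(x,\cdot)$ be the convolution of $\beta$ with $x^{-n}\chi(\cdot/x)$. Its $y$-derivatives of order at most $k$ are bounded. Also,
\begin{equation}\label{eq:mollify}
 \abs{\partial_x^i\partial_y^J\tilde\beta}\le C\norm\beta_{C^{k,\alpha}}\,x^{s-i-\abs J}
 \qquad\text{if $i\ge1$ or $\abs J>k$},
\end{equation}
because in these cases the differentiated kernel annihilates the Taylor polynomial of $\beta$ of degree $k$. Put $\tilde u=\sum_{j\le k}x^jP_j\tilde\beta$, cut off for $x$ away from zero. It belongs to $\cB^0$ and has boundary value $\beta$. By \eqref{eq:formal}, near $M$ the expression $P\tilde u$ is the sum of $\sum_{j>k}x^jR_j\tilde\beta$ and a 0-operator applied to $D\tilde\beta$. Both terms lie in $\cB^s$ by \eqref{eq:mollify}.

We can therefore solve $Pw=-P\tilde u$ with $w\in\cB^s$, using \eqref{eq:orth} when $P=T$. In that case we also arrange that $\tilde u+w$ is orthogonal to $\cH$. By uniqueness, $\tilde u+w=\cP\beta$. Again by \eqref{eq:mollify}, all derivatives of $\tilde u+w$ of order $k+1$ are bounded by $C\norm\beta_{C^{k,\alpha}}x^{\alpha-1}$. This gives the bound in $C^{k,\alpha}(\Xb)$.

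It remains to treat integral $s$. We have shown that $\cP$ is bounded on $C^{s-1,1}$, and that it maps smooth data into $C^{s+1/2}(\Xb)$. The norms of $C^{s-1,1}$ and $C^s$ are equivalent on $C^s$, and smooth data are dense in $C^s(M)$. The assertion follows.
\end{proof}

We return to \eqref{eq:reduced}, for any $n\ge1$. A bounded solution satisfies
\begin{equation}\label{eq:Ta}
 Ta=\Phi,\qquad \Phi=\frac qp\,d\Bigl(\frac{p\phi}{q^2}\Bigr)\in\Omega^1(\Xb).
\end{equation}
Hence $a\in\cB^0$, and $\phi=O(x)$ by \eqref{eq:div}. This proves the necessity of \eqref{eq:compat}. Conversely, assume \eqref{eq:compat} and let $a$ be a bounded solution of \eqref{eq:Ta}. The function $u=pq^{-2}(d^*(qa)-\phi)$ is $O(x)$ and satisfies $d^*(p\,da)+q\,du=0$. Applying $d^*$, we get $Su=0$, so $u=0$. Thus \eqref{eq:reduced} and \eqref{eq:Ta} have the same bounded solutions.

\begin{proof}[Proof of Theorem~\ref{thm:dirichlet}~(1), (2)]
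Let $\beta$ first be smooth. Choose $a'\in\Omega^1(\Xb)$ with $a'|_{TM}=\beta$ and with normal component $\Phi^\nu/(n-1)$ on $M$. Since $\Phi|_{TM}=0$, \eqref{eq:indicial} shows that $\Phi-Ta'$ vanishes at the points of $M$. It is orthogonal to $\cH$: for $Ta'$ this is \eqref{eq:orth}, and for $\Phi$ it follows by integration by parts from $d^*(q\gamma)=0$ and $\phi|_M=0$. Hence $\Phi-Ta'=Tw$ for some $w\in\cB^{1/2}$. By Lemma~\ref{lem:phg}, the solution $a'+w$ is polyhomogeneous and of class $C^s$ for every $s<n-2$.

Let $a_*$ be the solution so obtained for $\beta=0$. By Proposition~\ref{prop:poisson}, the bounded solutions are exactly the forms
\[
 a_*+\cP\beta+\gamma,\qquad \beta\in L^\infty(M,T^*M),\quad\gamma\in\cH,
\]
and such a form induces $\nabla^h+\beta$. This proves (1). Part (2) follows from Proposition~\ref{prop:poisson} for $s=0$ and from Proposition~\ref{prop:holder} for $s>0$.
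\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
Let $a$ be a bounded solution. Let $\chi$ be $0$ for $x\le\eps^2$, be $1$ for $x\ge\eps$, and be affine in $\log x$ in between. Pairing $d^*(p\,da)=0$ with $\chi^2a$ and using $\abs a_{g_0}=O(x)$, we obtain
\[
 \int_Xp\chi^2\abs{da}_{g_0}^2dV_{g_0}\le4\int_Xp\abs{d\chi}_{g_0}^2\abs a_{g_0}^2dV_{g_0}
 \le\frac C{\abs{\log\eps}^2}\int_{\eps^2}^\eps x^{1-n}dx .
\]
For $n\le2$ the right-hand side tends to zero with $\eps$, so $da=0$. If $a$ is continuous, then $a=\gamma+du$ with $\gamma$ smooth and closed on $\Xb$ and $u\in C^1(\Xb)$. Condition (1) follows.

If $n=1$, we multiply \eqref{eq:div} by $x^{-2}v\psi$ with $\psi\in C^\infty(M)$ and integrate over $M\times[\eps,\eps_0]$. After integration by parts in $y$, we find that the integral of $x^{-2}v\psi\phi$ stays bounded as $\eps\to0$. Hence $\phi=O(x^2)$, which is condition (2). In both dimensions, uniqueness follows from Lemma~\ref{lem:kernel}~(1).

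Conversely, (1) means that $\beta=\gamma|_{TM}+d\varphi$, with $\gamma$ smooth and closed on $\Xb$ and $\varphi\in C^{1+s}(M)$. The form $a=\gamma+du$ is the required solution if $u\in C^{1+s}(\Xb)$ and
\begin{equation}\label{eq:scalar}
 Su=q^{-1}\bigl(\phi-d^*(q\gamma)\bigr),\qquad u|_M=\varphi.
\end{equation}
Let $n=2$. The right-hand side of the equation is smooth and vanishes on $M$. Its solution in $\cB^{1/2}$ belongs to $C^{1+s}(\Xb)$ by Lemma~\ref{lem:phg}, and so does $\cP\varphi$ by Proposition~\ref{prop:holder}. Their sum solves \eqref{eq:scalar}. For later use, note that $u$ is polyhomogeneous if $\varphi$ is smooth; this follows by applying Lemma~\ref{lem:phg} after subtracting a smooth extension of $\varphi$.

If $n=1$, then $d^*=x^2d_{\gb}^*$ on 1-forms, and the equation reads $d_{\gb}^*(q\,du)=x^{-2}\phi-d_{\gb}^*(q\gamma)$. By (2), this is a uniformly elliptic equation on $\Xb$ with smooth right-hand side. The classical Schauder theory completes the proof.
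\end{proof}

\section{Obstruction to smoothness}\label{sec:obstruction}

Let $n\ge2$, and let $a$ be a continuous solution of \eqref{eq:reduced} with smooth boundary value $\beta$. We have seen that $a$ is polyhomogeneous. We call a quantity on $M$ \emph{local} if it is given by a differential expression in $\beta$ and the Taylor coefficients of $h_x$, $p$, $q$, and $\phi$ at $x=0$. All such expressions below are linear in $(\beta,\phi)$. Put
\[
 \theta=\log(q/p)|_M=\log(\omega/\kappa^2).
\]
On the collar we split $a$ as
\[
 a=A+du,\qquad u=\int_0^xa^\nu dx,
\]
so that $A$ has no $dx$-component and $A|_{x=0}=\beta$.

\begin{lem}\label{lem:logs}
Let $n\ge3$. There are a local 1-form $\Lambda$, a local function $\Gamma$, and a 1-form $N$ on $M$ such that
\begin{align}
 a^\top&=\sum_{j<n-2}x^ja^\top_j+x^{n-2}(\Lambda\log x+N+a^\top_{n-2})+\cdots,\label{eq:tan}\\
 a^\nu&=\sum_{j<n-1}x^ja^\nu_j+x^{n-1}\Bigl(-\tfrac12\langle d\theta,\Lambda\rangle(\log x)^2
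 +\bigl(\Gamma-\langle d\theta,N\rangle\bigr)\log x+a^\nu_{n-1}\Bigr)+\cdots.\label{eq:nor}
\end{align}
The coefficients $a^\top_j$ ($j\le n-2$) and $a^\nu_j$ ($j<n-1$) are local. If $d\theta=0$, then the full expansion of $a$ contains no higher power of $\log x$ than the first, and it contains no logarithm over any open set on which $\Lambda$ and $\Gamma$ vanish. For $n=2$ the same holds for arbitrary $\theta$, with $\Lambda=N=0$.
\end{lem}

\begin{proof}
Let $n\ge3$. The equation $d^*(p\,da)=0$ is equivalent to $d_{\gb}^*(px^{3-n}dA)=0$. Its tangential and normal components are
\begin{equation}\label{eq:maxwell}
 D(D-n+2)A+xB_1DA+x^2B_2A=0,\qquad d_{h_x}^*(p\,\partial_xA)=0,
\end{equation}
where $B_1$ and $B_2$ are operators along $M$ of orders $0$ and $2$ that depend smoothly on $x$. By the first equation,
\[
 A=\sum_{j<n-2}x^jA_j+x^{n-2}(\Lambda\log x+N)+\cdots,
\]
with $A_j$ and $\Lambda$ local. Since $n-2$ is the only positive root, the later terms involve at most the first power of $\log x$, and no logarithm occurs over an open set where $\Lambda=0$. The terms of order $x^{n-3}$ in the second equation show that
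\begin{equation}\label{eq:gauss}
 d_h^*(p\Lambda)=0,\qquad d_h^*(pN)\text{ is local}.
\end{equation}

By \eqref{eq:div}, the gauge condition takes the form
\begin{equation}\label{eq:gauge}
 Su=q^{-1}\phi-x^2q^{-1}d_{h_x}^*(qA).
\end{equation}
Write $u\sim\sum_{j\ge1}x^ju_j(L)$, where $L=\log x$. For $j<n$, \eqref{eq:indicial} and \eqref{eq:gauge} show that $u_j$ is local and independent of $L$. For any 1-form $\xi$ on $M$ we have
\[
 q^{-1}d_h^*(q\xi)=p^{-1}d_h^*(p\xi)-\langle d\theta,\xi\rangle .
\]
In view of \eqref{eq:gauss}, the terms of order $x^n$ in \eqref{eq:gauge} therefore give
\[
 -\partial_L(n+\partial_L)u_n=\langle d\theta,\Lambda L+N\rangle-\Gamma
\]
for a local function $\Gamma$. The coefficient of $x^{n-1}$ in $a^\nu=\partial_xu$ is $(n+\partial_L)u_n$, and \eqref{eq:nor} follows. We get \eqref{eq:tan} from $a^\top=A+(du)^\top$. For $j>n$ the operator $(j+\partial_L)(j-n+\partial_L)$ is invertible on polynomials and preserves their degree, which proves the assertions on the later terms.

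If $n=2$, then $da=0$, so $A=\beta$. The right-hand side of \eqref{eq:gauge} is then smooth with local Taylor coefficients, and the same argument applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tractor}]
Assertions (1)--(3) follow from Lemma~\ref{lem:logs}. It remains to see that $(0,-\Lambda,\Gamma)$ defines a tractor. By the lemma and Borel's theorem, $a=a'+\log x\cdot\ell$ with $a',\ell\in\Omega^1(\Xb)$, where
\[
 \ell^\top=x^{n-2}\Lambda+O(x^{n-1}),\qquad \ell^\nu=x^{n-1}\Gamma+O(x^n).
\]
Another choice of $h$ and $\gb$ changes $a$ by a smooth form and $\log x$ by a smooth function. The Taylor series of $\ell$ along $M$ is therefore independent of these choices.

Let $\ell^\sharp$ be the dual of $\ell$ with respect to $g$. The vector field $Z=x^{-n}\ell^\sharp$ is smooth on $\Xb$ and tangent to $M$, and
\[
 Z|_M=\kappa^2\Lambda^{\sharp_h},\qquad (Z\log x)|_M=\kappa^2\Gamma .
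\]
If $\hat h=e^{2\Upsilon}h$, then $\log(\hat x/x)$ is a smooth extension of $\Upsilon$. Hence
\[
 \hat\Lambda=e^{(2-n)\Upsilon}\Lambda,\qquad
 \hat\Gamma=e^{-n\Upsilon}\bigl(\Gamma+\langle\Lambda,d\Upsilon\rangle_h\bigr).
\]
A triple $(0,\mu,\rho)$ represents a section of $\mathcal S[1-n]$ precisely when it transforms by $\hat\mu=e^{(2-n)\Upsilon}\mu$ and $\hat\rho=e^{-n\Upsilon}(\rho-\langle\mu,d\Upsilon\rangle_h)$. This completes the proof.
\end{proof}

\begin{rem}\label{rem:odd}
Let $g=x^{-2}(dx^2+h_x)$ near $M$, and take $\omega=1$ and $f=n$. Then $\phi=v^{-1}Dv$. We integrate \eqref{eq:div} over $M$ against $v\,dV_h$ and compare the coefficients of $x^n$, obtaining
\[
 \int_M\Gamma\,dV_h=-n\int_Mv_n\,dV_h ,
\]
where $v_n$ is the coefficient of $x^n$ in $v$ (cf.~\cite{GZ,FG}). For the AH metric with $h_x=(1+x^n)^{2/n}h$, the right-hand side is nonzero. For this metric no smooth $\nabla$ has a $C^{n-1}$ extension, whether $n$ is even or odd.
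\end{rem}

\begin{rem}
For $n=2$, \eqref{eq:gauge} shows that $\Gamma-q^{-1}d_h^*(q\beta)$ is independent of $\beta$. So whenever $\beta$ satisfies condition (1) of Theorem~\ref{thm:low}, adding a suitable exact form makes $\Gamma\not\equiv0$; the bound $s<1$ in that theorem is thus optimal for every $g$. If $g$ is hyperbolic, $\omega=1$, and $f=2$, then $v=1-\frac14\Scal_hx^2+\cdots$ in the normal form, and $\Gamma=\frac12\Scal_h+d_h^*\beta$. In this case the extension is smooth exactly when $\nabla$ is flat.
\end{rem}

\section{Explicit computation on the half-space}\label{sec:model}

Let $n\ge3$. Fix $y_0\in M$ and coordinates centered at $y_0$ in which $h(y_0)$ is the Euclidean metric. For a compactly supported smooth 1-form $\beta_0$ on $\mathbb R^n$ and small $\eps>0$, we define, componentwise,
\[
 \beta_\eps(y)=\beta_0(y/\eps),\qquad a_\eps(x,y)=(\cP\beta_\eps)(\eps x,\eps y).
\]
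The $a_\eps$ satisfy the estimates defining $\cB^0$ uniformly in $\eps$. By \eqref{eq:remainder}, the contribution of $\cP-E$ to $a_\eps$ is $O(\eps^{1/2})$ on compact subsets of $\{x>0\}$, together with all derivatives. By the homogeneity of the kernel, it follows that
\begin{equation}\label{eq:blowup}
 a_\eps\longrightarrow a_0=\int_{\mathbb R^n}K_{y'}\beta_0(y')\,dy'
 \qquad\text{in $C^\infty_{\mathrm{loc}}(\{x>0\})$},
\end{equation}
where $K$ is now formed with the Euclidean metric.

Take a smooth function $\chi$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$, a constant covector $\xi\ne0$, and $t\ge2$. We choose
\[
 \beta_0(y)=\abs y^{n-2}\bigl(\chi(\abs y/t)-\chi(\abs y)\bigr)\,\xi .
\]
This form vanishes on the open unit ball $\mathbb B$, and its derivatives of order $n-2$ are bounded uniformly in $t$. By \eqref{eq:kernel}, $a_0$ is smooth up to $x=0$ over $\mathbb B$, and there $a_0^\top=x^{n-2}N_0+O(x^n)$ locally uniformly. The average of $\xi-2\xi(e)e^\flat$ over unit vectors $e$ is $(1-2/n)\xi$, so
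\begin{equation}\label{eq:N0}
 N_0(0)=c_n\Bigl(1-\frac2n\Bigr)\abs{S^{n-1}}\,\xi\int_0^\infty\bigl(\chi(\lambda/t)-\chi(\lambda)\bigr)\frac{d\lambda}\lambda
 =c_n\Bigl(1-\frac2n\Bigr)\abs{S^{n-1}}(\log t)\,\xi .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:dirichlet}~(3)]
Suppose that all $C^{n-2}$ data have $C^{n-2}$ extensions. Taking differences, we see that $\cP$ maps $C^{n-2}(M)$ into $C^{n-2}(\Xb)$, and it is bounded by the closed graph theorem. As $\eps\to0$, the upper limit of the $C^{n-2}$ norms of $\eps^{n-2}\beta_\eps$ is bounded independently of $t$. Hence, by \eqref{eq:blowup}, so is $\partial_x^{n-2}a_0$ on $\{x>0\}$. Letting $x\to0$ at $y=0$, we find that $N_0(0)$ is bounded in $t$, which contradicts \eqref{eq:N0}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonlocal}]
Choose $y_0$ with $d\theta(y_0)\ne0$, and take $\xi=d\theta(y_0)$ and $t=2$. The form $\cP\beta_\eps$ solves \eqref{eq:reduced} with $\phi=0$, and its boundary value vanishes on $U=\eps\mathbb B$. So all the local terms in Lemma~\ref{lem:logs} vanish on $U$. There the tangential part of $\cP\beta_\eps$ begins with $x^{n-2}N$, and the coefficient of $x^{n-1}\log x$ in its normal part is $-\langle d\theta,N\rangle$. It suffices to prove that $\langle d\theta,N\rangle\not\equiv0$ on $U$ for some $\eps$. Indeed, $\cP\beta_\eps$ is then not $C^{n-1}$ up to $U$, and we may take $\beta'=\beta_\eps$.

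Over $\mathbb B$, the expansion of $a_\eps^\top$ begins with $x^{n-2}N_\eps$, where $N_\eps(y)=\eps^{n-2}N(\eps y)$. We claim that $N_\eps\to N_0$ as distributions on $\mathbb B$. Rescaling a 0-operator only replaces each coefficient $c(x,y)$ by $c(\eps x,\eps y)$. Hence $a_\eps$ satisfies an equation of the form \eqref{eq:indicial} on $(0,1]\times\mathbb B$, in which the coefficients of $R$ are bounded in $C^\infty$ uniformly in $\eps$.

Suppose that each $D^ia_\eps$ is $O(x^\mu)$ in $H^{-l}(\mathbb B)$, uniformly in $\eps$; this holds for $\mu=l=0$. Then each $D^i(xRa_\eps)$ is uniformly $O(x^{\mu+1})$ in $H^{-l-2}(\mathbb B)$. Since $D^ia_\eps$ tends to zero as $x\to0$ over $\mathbb B$, the roots $0$ and $-1$ contribute nothing. So \eqref{eq:ode} improves $\mu$ to any $\mu'\le\mu+1$ with $0<\mu'<n-2$. After finitely many steps we reach $\mu=n-5/2$. One more application of \eqref{eq:ode} gives
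\[
 \norm{x^{2-n}a_\eps^\top(x,\cdot)-N_\eps}_{H^{-l}(\mathbb B)}\le Cx^{1/2},
\]
with $l$ and $C$ independent of $\eps$. Letting first $\eps\to0$, with the help of \eqref{eq:blowup}, and then $x\to0$, we obtain the claim.

Consequently, the functions $y\mapsto\eps^{n-2}\langle d\theta,N\rangle(\eps y)$ converge as distributions on $\mathbb B$ to the continuous function $\langle\xi,N_0\rangle$. By \eqref{eq:N0}, this limit is nonzero at the origin. Hence $\langle d\theta,N\rangle\not\equiv0$ on $U$ for all small $\eps$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG}
E.~Aubry and C.~Guillarmou, \emph{Conformal harmonic forms, Branson--Gover operators and Dirichlet problem at infinity}, J. Eur. Math. Soc. \textbf{13} (2011), 911--957.

\bibitem{BEG}
T.~N. Bailey, M.~G. Eastwood, and A.~R. Gover, \emph{Thomas's structure bundle for conformal, projective and related structures}, Rocky Mountain J. Math. \textbf{24} (1994), 1191--1217.

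\bibitem{BBK}
S.~Bensa\"id, A.~Boussejra, and K.~Koufany, \emph{On Poisson transforms for differential forms on real hyperbolic spaces}, preprint (2022), hal-03527893.

\bibitem{BG}
T.~Branson and A.~R. Gover, \emph{Conformally invariant operators, differential forms, cohomology and a generalisation of $Q$-curvature}, Comm. Partial Differential Equations \textbf{30} (2005), 1611--1669.

\bibitem{FG}
C.~Fefferman and C.~R. Graham, \emph{$Q$-curvature and Poincar\'e metrics}, Math. Res. Lett. \textbf{9} (2002), 139--151.

\bibitem{Ga}
P.-Y. Gaillard, \emph{Transformation de Poisson de formes diff\'erentielles. Le cas de l'espace hyperbolique}, Comment. Math. Helv. \textbf{61} (1986), 581--616.

\bibitem{GLW}
A.~R. Gover, E.~Latini, and A.~Waldron, \emph{Poincar\'e--Einstein holography for forms via conformal geometry in the bulk}, Mem. Amer. Math. Soc. \textbf{235} (2015); arXiv:1205.3489.

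\bibitem{GLWZ}
A.~R. Gover, E.~Latini, A.~Waldron, and Y.~Zhang, \emph{Conformally compact and higher conformal Yang--Mills equations}, arXiv:2311.11458.

\bibitem{GZ}
C.~R. Graham and M.~Zworski, \emph{Scattering matrix in conformal geometry}, Invent. Math. \textbf{152} (2003), 89--118.

\bibitem{HLM}
K.~Hirachi, C.~L\"ubbe, and Y.~Matsumoto, \emph{$Q$-curvature of Weyl structures and Poincar\'e metrics}, arXiv:1502.06537.

\bibitem{Lee}
J.~M. Lee, \emph{Fredholm operators and Einstein metrics on conformally compact manifolds}, Mem. Amer. Math. Soc. \textbf{183} (2006), no.~864.

\bibitem{Ma88}
R.~Mazzeo, \emph{The Hodge cohomology of a conformally compact metric}, J. Differential Geom. \textbf{28} (1988), 309--339.

\bibitem{Ma91}
R.~Mazzeo, \emph{Elliptic theory of differential edge operators I}, Comm. Partial Differential Equations \textbf{16} (1991), 1615--1664.

\bibitem{Us}
M.~Usula, \emph{Yang--Mills connections on conformally compact manifolds}, arXiv:2006.12315.

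\bibitem{Wi}
E.~Witten, \emph{Anti de Sitter space and holography}, Adv. Theor. Math. Phys. \textbf{2} (1998), 253--291.

\end{thebibliography}

\end{document}
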